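\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\IZFe}{\mathbf{IZF}_{\mathrm{exp}}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\der}[2]{\langle #1\vdash #2\rangle}

\title{Tarski completeness for intuitionistic logic\\ over arbitrary languages}
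\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principle that every intuitionistic first-order theory, enumerable or not, is complete with respect to fallible Tarski models, in which all connectives other than $\bot$ keep their ordinary meaning. For languages no larger than the power set of a finite type, we show that this principle is conservative over $\IZF$ for sentences of finite-type arithmetic. For arbitrary languages, with Power Set weakened to Exponentiation, it again proves no such sentence beyond those of $\IZF$. The unrestricted principle is also consistent with $\CZF$, full Separation and dependent choice. In particular, strong completeness implies neither the Fan theorem nor Markov's principle, and it is compatible with the computability of all number-theoretic functions.
\end{abstract}

\section{Introduction}

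In a constructive metatheory, the most direct semantics for intuitionistic first-order logic is Tarski's: a structure is a set with relations, and each connective is read as the same connective of the metatheory. To ask for completeness with respect to this semantics is to ask whether Heyting's calculus captures constructive logical consequence. The best-known answers are negative. G\"odel and Kreisel showed that completeness for single sentences implies a form of Markov's principle \cite{Kr62}, and Kreisel showed that it contradicts Church's thesis \cite{Kr70}. Completeness for arbitrary theories implies excluded middle \cite{Mc}, which makes the unprovable sentence $P\vee\neg P$ valid. It is therefore refutable.

Veldman \cite{Ve} and de Swart \cite{dS} got around the first obstacle by allowing $\bot$ to hold in a model. Using the Fan theorem, they proved completeness for such \emph{fallible} Kripke and Beth models over countable languages. Forssell and Esp\'indola \cite{FE} asked how much can be done constructively with Tarski models, for languages of any size and without decidable equality of symbols. In their account, Tarski completeness holds for all regular theories (see also \cite{FL}). For enumerable positive coherent theories and enumerable models it is equivalent to the Fan theorem. For full intuitionistic logic they pass to sheaf and Beth models. Other work on fallible Tarski models \cite{Kri,FKW,HI} treats classical logic over countable languages, and \cite{CB} replaces truth in all models by the stronger notion of uniform validity.

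Closest to the present paper are the theorems of Dyson and Kreisel \cite{DK} and of Friedman (see \cite[Ch.~13]{TvD}). They derive Tarski completeness for intuitionistic logic from the theory of lawless sequences, using a form of Markov's principle in the first case and fallible models in the second. The consistency of their conclusions can also be read off from classical topological completeness theorems. These results are confined to countable languages and enumerable theories, and they rely on new number sequences, for which the Fan theorem holds and Church's thesis fails.

We show that neither the confinement nor the new sequences are needed. Let $\TC$ be the statement that every first-order theory, over any signature, proves each sentence that holds in all its fallible Tarski models. Since $\TC$ refutes excluded middle, it is not a theorem of $\IZF$. What can be asked is whether it is consistent, and what it implies about numbers and functions. We prove the following.
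\begin{itemize}
\item Let $\IZFe$ be $\IZF$ with Exponentiation in place of Power Set. Every sentence of finite-type arithmetic provable in $\IZFe+\TC$ is provable in $\IZF$ (Theorem~\ref{thm:all}).
\item $\CZF+\TC$ is consistent relative to $\ZFC$, even with full Separation and relativized dependent choice (Theorem~\ref{thm:czf}).
\item For any finite type $K$, the restriction of $\TC$ to signatures that are subquotients of $\Pow(K)$ is conservative over $\IZF$ itself for finite-type arithmetic (Theorem~\ref{thm:izf}). This covers all theories over countable signatures, and over signatures indexed by truth values or by Dedekind reals.
\end{itemize}
We do not settle whether the unrestricted $\TC$ is consistent with Power Set. We do show that no Grothendieck topos over $\ZFC$ satisfies it.

The proofs rest on one construction. Every theory has a conservative model with values in some frame. We glue this frame, as a closed part, to the frame of truth values that we already have. Over the result, the model becomes a fallible Tarski model which explodes on the open part. The glued space retracts onto its open part, and for this reason the extension adds truth values but no functions. Forcing with a category of such extensions gives completeness for all theories at once, including the theories that the forcing creates.

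Section~\ref{sec:sem} fixes terminology and describes the gluing. Section~\ref{sec:forcing} sets up the forcing interpretation. Section~\ref{sec:compl} proves the three theorems and discusses their limits.

\section{Fallible Tarski semantics}\label{sec:sem}

\subsection{Preliminaries}

\subsubsection{Metatheories}

Unless otherwise stated we reason in $\IZF$. The theory $\IZFe$ has the axioms of Extensionality, Pairing, Union, Infinity, Separation, Collection, $\in$-Induction and Exponentiation. \emph{Fullness} says that for all sets $a,b$ there is a set $c$ of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ contains a member of $c$. Adding Fullness to $\IZFe$ gives $\CZF$ with full Separation \cite{AR}. A \emph{subquotient} of a set is a surjective image of one of its subsets.

A formula of set theory is \emph{function-bounded} if each of its universal quantifiers has the form $\forall x\in a$ or $\forall g\colon a\to b$. Connectives and existential quantifiers are unrestricted. The \emph{finite types} are the sets obtained from $\N$ by forming products and function sets. A \emph{finite-type sentence} is a sentence of arithmetic in all finite types, read in these sets. It is equivalent in $\IZFe$ to a function-bounded sentence. Examples are Markov's principle for binary sequences, the Fan theorem for decidable bars, and Church's thesis in the form ``every function $\N\to\N$ is computable''.

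\subsubsection{Theories and models}

As in \cite{FE}, a \emph{signature} $\Sigma$ is an arbitrary set of relation symbols with arities. We use intuitionistic first-order logic with equality, with a countable set of variables. Unlike \cite{FE}, we take domains to be inhabited. A \emph{theory} is any set of sentences.

A \emph{fallible structure} $M$ consists of an inhabited set, a relation on it for each symbol, and a truth value $\bot^M\subseteq 1$. We require that $\bot^M$ imply every atomic formula, equations included, at all arguments. We put $M\vDash\bot$ iff $\bot^M$ holds, and all other clauses for satisfaction are Tarski's. Write $\T\vDash\phi$ if $\phi$ holds in every fallible model of $\T$. Then $\TC(\Sigma)$ is the statement
\[
\T\vDash\phi\ \Longrightarrow\ \T\vdash\phi\qquad\text{for all theories $\T$ and sentences $\phi$ over $\Sigma$,}
\]
and $\TC$ says that $\TC(\Sigma)$ holds for all $\Sigma$. We write $\TC^\omega(\Sigma)$ for the stronger statement in which $\vDash$ refers only to models whose domain is a quotient of $\N$.

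For $\bot$-free $\T$ and $\phi$, the principle $\TC(\Sigma)$ gives completeness with respect to ordinary Tarski models. It also gives completeness with respect to fallible Kripke models, since a structure is a Kripke model with one node.

\begin{lemma}[$\IZFe$]\label{lem:sig}
Let $\Sigma_1\subseteq\Sigma_0$ be signatures and let $\pi\colon\Sigma_1\to\Sigma$ be an arity-preserving surjection. Then $\TC(\Sigma_0)$ implies $\TC(\Sigma)$. The same holds for $\TC^\omega$, and this version holds also in the internal logic of a sheaf topos.
\end{lemma}

\begin{proof}
Suppose $\T\vDash\phi$ over $\Sigma$, and choose $\phi_0$ over $\Sigma_1$ with $\pi\phi_0=\phi$. Let $\T_0$ consist of the sentences $\theta$ over $\Sigma_1$ with $\pi\theta\in\T$, and of the sentences $\forall\mathbf{x}\,(R\mathbf{x}\leftrightarrow R'\mathbf{x})$ with $\pi R=\pi R'$. A model of $\T_0$ induces a $\Sigma$-structure on the same domain, in which $\pi\theta$ holds exactly when $\theta$ holds in the given model. Thus $\T_0\vDash\phi_0$, and there is a derivation of $\phi_0$ from $\T_0$ over $\Sigma_0$.

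Membership in $\Sigma_1$ need not be decidable, so we remove the extra symbols by the method used for constants in \cite[\S3]{FL}. The derivation has finitely many occurrences of relation symbols, and its correctness requires certain pairs of occurrences to carry the same symbol. These pairs generate a decidable equivalence relation. If a class meets the conclusion or an axiom taken from $\T_0$, then its symbol is in $\Sigma_1$, and we apply $\pi$ to it. In every other class we replace the atomic formulas by $\top$. The result is a derivation of $\phi$ from $\T$ and tautologies $\forall\mathbf{x}\,(R\mathbf{x}\leftrightarrow R\mathbf{x})$.
\end{proof}

\subsection{Frame-valued models}

A \emph{frame} is a complete Heyting algebra, and a \emph{frame map} preserves finite meets and all joins. The initial frame is $\Omega=\Pow(1)$.

For a frame $F$, an \emph{$F$-valued structure} is an inhabited set $D$ with values $|d=d'|$ and $|R\mathbf{d}|$ in $F$. These must satisfy symmetry, transitivity and congruence, and $\bigvee_d|d=d|=1$. Values $|\psi|$ of compound formulas are computed in $F$, with $|\bot|=0$ and
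\[
|\forall x\,\psi|=\bigwedge_d\bigl(|d=d|\to|\psi(d)|\bigr),\qquad
|\exists x\,\psi|=\bigvee_d\bigl(|d=d|\wedge|\psi(d)|\bigr).
\]
In a \emph{fallible} $F$-valued structure, $|\bot|$ may instead be any element below all the atomic values.

For a frame $A$, an \emph{$A$-valued theory} over $\Sigma$ is a function $t$ from the sentences over $\Sigma$ to $A$. For formulas $\chi,\psi$ put
\[
\der{\chi}{\psi}=\bigvee\bigl\{\,t(\theta_1)\wedge\dots\wedge t(\theta_n)\ \bigm|\ n\ge0\text{ and }\theta_1,\dots,\theta_n,\chi\vdash\psi\,\bigr\}.
\]
A \emph{model of $t$ along} a frame map $k\colon A\to F$ is an $F$-valued structure with $k(t(\theta))\le|\theta|$ for all sentences $\theta$.

The next proposition is the familiar completeness proof by completion of the Lindenbaum algebra (see \cite[Ch.~13]{TvD}), carried out over the base $A$.

\begin{proposition}\label{prop:alg}
To each $A$-valued theory $t$ one can assign a frame map $k_t\colon A\to F$ and a model of $t$ along $k_t$ such that, for sentences $\phi$, $|\phi|=1$ implies $\der{\top}{\phi}=1$. The domain is the set of variables, and $|d=d|=1$ for all $d$.
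\end{proposition}

\begin{proof}
The rules of logic give $\der{\chi}{\chi}=1$ and $\der{\xi}{\chi}\wedge\der{\chi}{\psi}\le\der{\xi}{\psi}$, as well as
\begin{align*}
\der{\xi}{\top}&=\der{\bot}{\xi}=1, &
\der{\xi}{\chi\to\psi}&=\der{\xi\wedge\chi}{\psi},\\
\der{\xi}{\chi\wedge\psi}&=\der{\xi}{\chi}\wedge\der{\xi}{\psi}, &
\der{\chi\vee\psi}{\xi}&=\der{\chi}{\xi}\wedge\der{\psi}{\xi},\\
\der{\xi}{\forall x\,\psi}&=\textstyle\bigwedge_y\der{\xi}{\psi[y/x]}, &
\der{\exists x\,\psi}{\xi}&=\textstyle\bigwedge_y\der{\psi[y/x]}{\xi}.
\end{align*}
In the last line, the inequalities $\ge$ come from taking $y$ fresh.

Let $L$ be the set of functions $U$ from formulas to $A$ such that $\der{\xi}{\chi}\wedge U(\chi)\le U(\xi)$ for all $\xi,\chi$. It is a frame under pointwise meets and joins. It contains the constant functions, which we identify with elements of $A$, and the functions $\widehat\psi=\der{-}{\psi}$. We have
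\begin{equation}\label{eq:yoneda}
a\wedge\widehat\chi\le U\iff a\le U(\chi),\qquad\text{and}\qquad U=\bigvee_\chi U(\chi)\wedge\widehat\chi .
\end{equation}
The map $\psi\mapsto\widehat\psi$ takes $\top$, $\wedge$ and $\forall$ to meets. By \eqref{eq:yoneda}, $U\wedge\widehat\chi\le\widehat\psi$ holds iff $U(\xi)\le\der{\xi\wedge\chi}{\psi}$ for all $\xi$. Hence the map also takes $\to$ to the implication of $L$.

Let $F\subseteq L$ consist of all meets of elements $a\to\widehat\psi$. It is closed under meets. It is also closed under $U\to(-)$ for each $U\in L$, because
\[
U\to(a\to\widehat\psi)=\bigwedge_\chi\Bigl((U(\chi)\wedge a)\to\widehat{\chi\to\psi}\Bigr).
\]
So $F$ is a sublocale of $L$. That is, $F$ is a frame with the meets and implication of $L$, and the map $\nu\colon L\to F$ sending $U$ to the least element of $F$ above it is a frame map. Since $\widehat\chi\le(a\to\widehat\xi)$ iff $a\le\der{\chi}{\xi}$, the displayed laws show that $\psi\mapsto\widehat\psi$ takes $\bot$, $\vee$ and $\exists$ to joins in $F$.

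Put $k_t(a)=\nu(a)$. Put $|\psi|=\widehat\psi$ for atomic $\psi$, each variable denoting itself. By induction, $|\psi|=\widehat\psi$ for all $\psi$. From $t(\theta)\le\widehat\theta\in F$ we get $k_t(t(\theta))\le|\theta|$. Finally, $\widehat\phi=1$ gives $\der{\top}{\phi}=1$.
\end{proof}

The \emph{cone} of a frame map $k\colon A\to F$ is the subframe
\[
C(k)=\{(a,u)\in A\times F\mid u\le k(a)\}
\]
of $A\times F$, and the \emph{cone map} $A\to C(k)$ is $a\mapsto(a,k(a))$. This is Artin gluing \cite[A2.1.12]{El}, with open part $A$ and closed part $F$. In \cite[\S4.1]{FE}, a fallible model is made standard by passing to a closed subtopos. We use that observation in the opposite direction.

\begin{lemma}\label{lem:cone}
Let $k\colon A\to F$ be a frame map. Every $F$-valued structure gives a fallible $C(k)$-valued structure on the same domain, in which each formula $\psi$ has the value $(1,|\psi|)$.
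\end{lemma}

\begin{proof}
Let $j(u)=(1,u)$. Then $(a,v)\le j(u)$ iff $v\le u$, so $j\colon F\to C(k)$ preserves all meets and implication. It also preserves inhabited joins. Apply $j$ to the atomic values, interpret $\bot$ by $j(0)$, and use induction on $\psi$. The joins for $\exists$ are inhabited because the domain is.
\end{proof}

\section{Forcing with split maps}\label{sec:forcing}

\subsection{Stages}

For $p$ in a frame $A$, let $\dn p$ be the frame $\{a\in A\mid a\le p\}$, and let $\rho_p\colon A\to\dn p$ be the map $a\mapsto a\wedge p$. A \emph{restriction} is a map $\rho_p$ followed by an isomorphism. A frame map $f\colon A\to B$ induces maps $f_p\colon\dn p\to\dn f(p)$, with $f_p\rho_p=\rho_{f(p)}f$. Restrictions are closed under composition and under $f\mapsto f_p$.

\begin{definition}
A frame map $f\colon A\to B$ is \emph{split} by an element $e\in A$ and a restriction $r\colon B\to\dn e$ if
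\[
rf=\rho_e\qquad\text{and}\qquad b\le f(r(b))\ \text{ for all }b\in B.
\]
\end{definition}

In geometric terms, the map of locales is totally connected over its open image \cite[C3.6]{El}, and its generic section is open.

\begin{lemma}\label{lem:split}
If $f$ is split by $e$ and $r$, then $f(e)=1$, the map $r$ is left adjoint to $f$, and $f$ preserves all meets and implication. Restrictions and cone maps are split. Split maps are closed under composition and under $f\mapsto f_p$.
\end{lemma}

\begin{proof}
We have $1\le f(r(1))=f(e)$. The two defining conditions give $r(b)\le a$ iff $b\le f(a)$, so $f$ preserves meets. Since $r(b\wedge f(a))=r(b)\wedge a$, it preserves implication.

If $g\colon B\to C$ is split by $e'$ and $r'$, then $gf$ is split by $r(e')$ and $r_{e'}r'$. Indeed, $rr'gf(a)=r(f(a)\wedge e')=a\wedge r(e')$, and $c\le gr'(c)\le gfrr'(c)$. The map $f_p$ is split by $e\wedge p$ and $r_{f(p)}$. The map $\rho_p$ is split by $p$ and the identity, and an isomorphism by $1$ and its inverse. A cone map is split by $1$ and $(a,u)\mapsto a$, which is $\rho_{(1,0)}$ followed by an isomorphism.
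\end{proof}

In particular $e$ and $r$ are determined by $f$. We write $e_f$ and $r_f$ when necessary.

\begin{definition}
A \emph{category of stages} $\St$ consists of a definable class of frames, called \emph{stages}, and a definable class of split maps between them, such that:
\begin{enumerate}
\item $\Omega$ is a stage, and so is $\dn p$ whenever $p$ is an element of a stage;
\item the maps are closed under composition and under $f\mapsto f_p$;
\item all restrictions between stages, and the frame maps from $\Omega$ to stages, belong to $\St$.
\end{enumerate}
\end{definition}

Note that $f\in\St$ implies $r_f\in\St$. The largest example, $\St_{\mathrm{all}}$, consists of the frames $A$ for which $\Omega\to A$ is split, with all split maps between them. By Lemma~\ref{lem:split} it contains every cone map out of a stage.

\subsection{The interpretation}

For a frame $A$, the Heyting-valued universe $V^A$ is the class of \emph{names}, a name being a set of pairs $(x,p)$ with $x$ a name and $p\in A$. We write $\dom a$ for the set of first components of $a$, and $\sem{\Phi}_A$ for the usual value of a formula $\Phi$ with parameters in $V^A$. Provably in $\IZF$, every axiom of $\IZF$ has value $1$ \cite{Gr}. Each set $x$ has a canonical name $\check x=\{(\check y,1)\mid y\in x\}$. In $V^\Omega$ every name is equal to a canonical one, and $\sem{\Phi(\check{\mathbf{x}})}_\Omega$ is the truth value of $\Phi(\mathbf{x})$.

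A frame map $f\colon A\to B$ acts functorially on names by $fa=\{(fx,f(p))\mid(x,p)\in a\}$, and it sends canonical names to canonical names. Write $f\Phi$ for the result of applying $f$ to the parameters of $\Phi$. If $f$ is split, then Lemma~\ref{lem:split} and induction on names give $f\sem{\Phi}_A=\sem{f\Phi}_B$ for atomic $\Phi$, and hence for bounded $\Phi$. A restriction is surjective on names, so for a restriction this equation holds for all $\Phi$.

Fix a category of stages $\St$. We join the universes $V^A$ into one model by Kripke--Joyal forcing. Kripke models of constructive set theory whose universes grow by forcing occur in \cite{Lu,Ie}. The feature that we shall exploit is that every transition can be undone by a map $r_f$. For a stage $A$ and parameters in $V^A$, define:
\begin{itemize}
\item $A\Vdash\Phi$ iff $\sem{\Phi}_A=1$, when $\Phi$ is atomic or $\bot$;
\item $A\Vdash\Phi\wedge\Psi$ iff $A\Vdash\Phi$ and $A\Vdash\Psi$;
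\item $A\Vdash\Phi\vee\Psi$ iff $\bigvee\{p\mid\dn p\Vdash\rho_p\Phi\text{ or }\dn p\Vdash\rho_p\Psi\}=1$;
\item $A\Vdash\exists x\,\Phi$ iff $\bigvee\{p\mid\dn p\Vdash(\rho_p\Phi)(x)\text{ for some }x\in V^{\dn p}\}=1$;
\item $A\Vdash\Phi\to\Psi$ iff $B\Vdash f\Phi$ implies $B\Vdash f\Psi$, for all $f\colon A\to B$ in $\St$;
\item $A\Vdash\forall x\,\Phi$ iff $B\Vdash(f\Phi)(x)$ for all $f\colon A\to B$ in $\St$ and all $x\in V^B$.
\end{itemize}
The usual inductions, using $f_p\rho_p=\rho_{f(p)}f$, show that forcing is sound for intuitionistic logic with equality, and that it is monotone and local. \emph{Monotonicity} means that $A\Vdash\Phi$ implies $B\Vdash f\Phi$ for $f\colon A\to B$ in $\St$. \emph{Locality} means that $A\Vdash\Phi$ whenever the element
\[
\|\Phi\|_A=\bigvee\{p\in A\mid\dn p\Vdash\rho_p\Phi\}
\]
equals $1$. This element exists by Separation.

\begin{lemma}\label{lem:values}
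\leavevmode
\begin{enumerate}
\item For $f\colon A\to B$ in $\St$, we have $B\Vdash f\Phi$ iff $f\|\Phi\|_A=1$. Moreover, $\|f\Phi\|_B=f\|\Phi\|_A$.
\item $\|{-}\|_A$ agrees with $\sem{-}_A$ on atomic formulas, commutes with the propositional connectives, and satisfies
\[
\|\exists x\,\Phi\|_A=\bigvee_{x\in V^A}\|\Phi(x)\|_A,\qquad
\|\forall x\in a\ \Phi\|_A=\bigwedge_{(x,p)\in a}\bigl(p\to\|\Phi(x)\|_A\bigr).
\]
\item $\|\Phi\|_A=\sem{\Phi}_A$ for every function-bounded $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p=\|\Phi\|_A$. By locality, $\dn p\Vdash\rho_p\Phi$. If $f(p)=1$, then $f=f_p\rho_p$, so $B\Vdash f\Phi$. Conversely, if $B\Vdash f\Phi$, then monotonicity along $r$ gives $\dn e\Vdash\rho_e\Phi$. Thus $e\le p$ and $f(p)=1$. Applying this equivalence to $\rho_b$ and to $\rho_bf$ shows that $b\le\|f\Phi\|_B$ iff $b\le f(p)$.

(2) Both sides of each equation commute with restrictions. It is therefore enough to show that one side is $1$ iff the other is. For atomic formulas, $\bot$, $\wedge$, $\vee$ and $\exists$, this follows from the definition of forcing and (1). By (1), $A\Vdash\Phi\to\Psi$ iff every $f$ that sends $\|\Phi\|$ to $1$ sends $\|\Psi\|$ to $1$. Taking $f=\rho_{\|\Phi\|}$, we see that this is equivalent to $\|\Phi\|\le\|\Psi\|$.

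For the bounded quantifier, $\le$ holds by instantiation. Suppose the right side is $1$. For $f\colon A\to B$ in $\St$ and $y\in V^B$, part (1) gives
\[
\sem{y\in fa}_B=\bigvee_{(x,p)\in a}f(p)\wedge\sem{y=fx}_B
\le\bigvee_{(x,p)\in a}\|(f\Phi)(fx)\|_B\wedge\sem{y=fx}_B .
\]
The last join is below $\|(f\Phi)(y)\|_B$, so $A\Vdash\forall x\in a\ \Phi$.

(3) By (2), only the quantifiers $\forall g\colon a\to b$ remain. Let $c$ name the set of functions from $a$ to $b$ in $V^A$. It suffices to show that $A$ forces $c$ to be the set of all such functions. That the members of $c$ are functions from $a$ to $b$ is a bounded statement, so it is forced.

Conversely, let $f\colon A\to B$ be in $\St$ and suppose $B\Vdash g\colon fa\to fb$. Applying $r$, we find that $rg$ is a function from $\rho_ea$ to $\rho_eb$ in $V^{\dn e}$. As restrictions preserve the values of all formulas, $rg\in\rho_ec$ holds there. Put $g'=f_e(rg)$. Since $f_e\rho_e=f$, we get $\sem{g'\in fc}_B=1$. Since also $f_erf=f$, for $x\in\dom a$ and $y\in\dom b$ we have
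\[
\sem{g(fx)=fy}_B\ \le\ f_er\,\sem{g(fx)=fy}_B\ =\ \sem{g'(fx)=fy}_B .
\]
So $g\subseteq g'$ in $V^B$. Both are functions with domain $fa$, hence $g=g'$, and $B\Vdash g\in fc$.
\end{proof}

\begin{theorem}\label{thm:sound}
Every stage forces each axiom of $\IZFe$. For function-bounded $\Phi$, the value $\|\Phi(\check{\mathbf{x}})\|_A$ is the image of the truth value of $\Phi(\mathbf{x})$ under $\Omega\to A$.
\end{theorem}

\begin{proof}
The second claim follows from parts (1) and (3) of Lemma~\ref{lem:values}. Extensionality, Pairing, Union, Infinity and Exponentiation can be written as universal closures of function-bounded formulas. They hold in every $V^A$, so they are forced. For the three schemes we use part (2).

\emph{Separation.} The name $\{(x,p\wedge\|\Phi(x)\|_A)\mid(x,p)\in a\}$ is forced to be $\{x\in a\mid\Phi(x)\}$.

\emph{Collection.} Suppose $A\Vdash\forall x\in a\,\exists y\,\Phi(x,y)$. By Separation, the pairs $(x,q)\in\dom a\times A$ such that $q=\|\Phi(x,y)\|_A$ for some $y\in V^A$ form a set. By Collection, some set $Y\subseteq V^A$ contains such a $y$ for each of these pairs. With $b=Y\times\{1\}$, we get $A\Vdash\forall x\in a\,\exists y\in b\ \Phi(x,y)$.

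\emph{$\in$-Induction.} Suppose $A\Vdash\forall x\,(\forall y\in x\,\Phi(y)\to\Phi(x))$, and let $f\colon A\to B$ be in $\St$. The hypothesis passes to $B$. Induction on names in $V^B$ then gives $\|(f\Phi)(x)\|_B=1$ for all $x\in V^B$.
\end{proof}

\section{Tarski completeness}\label{sec:compl}

\subsection{Arbitrary signatures}

Let $\Sigma$ be a signature in the ground universe. The set of formulas over $\Sigma$, and the relation of derivability from a finite list of formulas, have function-bounded definitions. By Theorem~\ref{thm:sound}, their canonical names are forced to be the corresponding objects for $\check\Sigma$. In particular, every sentence over $\check\Sigma$ is locally of the form $\check\phi$.

\begin{lemma}\label{lem:core}
Suppose $A$ forces that $\T$ is a theory over $\check\Sigma$. Put $t(\theta)=\|\check\theta\in\T\|_A$, and let $\phi$ be a sentence over $\Sigma$.
\begin{enumerate}
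\item $\|\T\vdash\check\phi\|_A=\der{\top}{\phi}$.
\item Let $k\colon A\to F$ be a frame map whose cone map belongs to $\St$. If $A\Vdash(\T\vDash\check\phi)$, then $|\phi|=1$ in every model of $t$ along $k$. For the model of Proposition~\ref{prop:alg}, it suffices that $\vDash$ refer to models on quotients of $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the preceding paragraph and Lemma~\ref{lem:values}(2).

For (2), let $f\colon A\to B=C(k)$ be the cone map. Lemma~\ref{lem:cone} turns the given model into a fallible $B$-valued structure, with domain $D$, say. The values of equations name a partial equivalence relation on $\check D$. Let $M\in V^B$ name the quotient, with the relations and the truth value $\bot^M$ named by the remaining atomic values and by the value of $\bot$. Then $B$ forces that $M$ is a fallible structure. For the model of Proposition~\ref{prop:alg}, it also forces that the domain is a quotient of $\N$.

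By Lemma~\ref{lem:values}(2), connectives, and quantifiers over $\check D$, are computed by the operations of $B$. Hence the values of all formulas at all tuples name a relation that is forced to obey the clauses defining satisfaction in $M$. These clauses determine the relation, so
\[
\|M\vDash\check\theta\|_B=(1,|\theta|)\qquad\text{for every sentence }\theta .
\]
On the other hand,
\[
\|\check\theta\in f\T\|_B=f(t(\theta))=\bigl(t(\theta),k(t(\theta))\bigr)\le(1,|\theta|).
\]
Thus $B$ forces that $M$ is a model of $f\T$. By monotonicity $B\Vdash(f\T\vDash\check\phi)$. So $B\Vdash(M\vDash\check\phi)$, that is, $|\phi|=1$.
\end{proof}

\begin{theorem}\label{thm:all}
Over $\St_{\mathrm{all}}$, every stage forces that $\TC^\omega(\Sigma)$ holds for all signatures $\Sigma$. Consequently, every function-bounded sentence provable in $\IZFe+\TC$ is provable in $\IZF$. This includes all finite-type sentences.
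\end{theorem}

\begin{proof}
First let $\Sigma$ be a ground signature. Suppose $A$ forces that $\T$ is a theory over $\check\Sigma$ and that a given sentence holds in all models of $\T$ on quotients of $\N$. By locality we may assume that the sentence is $\check\phi$. Define $t$ as in Lemma~\ref{lem:core}. The cone map of $k_t$ belongs to $\St_{\mathrm{all}}$, so $|\phi|=1$ in the model of Proposition~\ref{prop:alg}. Hence $\der{\top}{\phi}=1$, and $A\Vdash(\T\vdash\check\phi)$. Thus $\TC^\omega(\check\Sigma)$ is forced at all stages.

Now let $\Sigma\in V^A$ name the set of symbols of an arbitrary signature. Let $\Sigma_0$ be the ground signature $\dom\Sigma\times\N$, where $(R,n)$ has arity $n$. In $V^A$, send the canonical name of $(R,n)$ to $R$, to the extent that $R$ is a symbol of $\Sigma$ of arity $n$. This is an arity-preserving surjection from a subset of $\check\Sigma_0$ onto $\Sigma$. That statement is bounded, so it is forced. Lemma~\ref{lem:sig} and Theorem~\ref{thm:sound} now give $A\Vdash\TC^\omega(\Sigma)$.

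Finally, if $\IZFe+\TC$ proves a sentence $\Phi$, then $\IZF$ proves $\Omega\Vdash\Phi$. For function-bounded $\Phi$, this is equivalent to $\Phi$ by Theorem~\ref{thm:sound}.
\end{proof}

\subsection{Fullness and dependent choice}

Cones add no functions, but they may add total relations that contain no old ones. With a classical metatheory this can be avoided, by gluing only Kripke models.

\begin{theorem}[$\ZFC$]\label{thm:czf}
There is a category of stages over which $\IZFe$, Fullness, relativized dependent choice and $\TC$ are all forced. Hence, if $\ZFC$ is consistent, so is $\CZF+\TC$ with full Separation and relativized dependent choice.
\end{theorem}

\begin{proof}
Call an element $v$ of a frame \emph{prime} if $v\le\bigvee I$ always implies that $v$ is below some member of $I$. Take as stages the frames in $\St_{\mathrm{all}}$ in which every element is a join of primes. Take as maps the split maps $f\colon A\to B$ such that
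\begin{equation}\label{eq:prime}
f(v)\wedge w\text{ is prime whenever }w\in B\text{ and }v\le r_f(w)\text{ are prime.}
\end{equation}
Restrictions and the maps from $\Omega$ satisfy \eqref{eq:prime}, and the condition passes from $f$ to $f_p$. For a composite $gf$, let $w$ and $v\le r_fr_g(w)$ be prime. The left adjoint of a frame map preserves primes, so $r_g(w)$ is prime, and hence so is $v'=f(v)\wedge r_g(w)$. Then $gf(v)\wedge w=g(v')\wedge w$ is prime. So we have a category of stages, and Theorem~\ref{thm:sound} applies. By locality, to force a statement at a stage we may always assume that the top of that stage is prime.

\emph{Completeness.} As in Theorem~\ref{thm:all}, it suffices to treat ground signatures and ground sentences. Suppose that the top of $A$ is prime and that $A\Vdash(\T\vDash\check\phi)$. Put $\T_0=\{\theta\mid t(\theta)=1\}$. If $\T_0\vdash\phi$, we are done by Lemma~\ref{lem:core}(1). Otherwise, Kripke's completeness theorem gives a Kripke model of $\T_0$ in which $\phi$ fails. Regard it as a structure with values in the frame $F$ of up-sets of its poset.

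Define $k\colon A\to F$ by $k(1)=1$ and $k(a)=0$ for $a\ne1$. This is a frame map because $1$ is prime, and our structure is a model of $t$ along $k$. The primes of $C(k)$ are the elements $(v,0)$ and $(1,w)$ with $v\in A$ and $w\in F$ prime, and every element is a join of these. The cone map $f$ satisfies \eqref{eq:prime}. Indeed, $f(v)\wedge(v',0)=(v,0)$ for $v\le v'$, while $f(v)\wedge(1,w)$ is $(1,w)$ if $v=1$ and $(v,0)$ otherwise. So Lemma~\ref{lem:core}(2) gives $|\phi|=1$, a contradiction.

\emph{Fullness.} Given $a,b\in V^A$, let $c$ name the set of all total relations from $a$ to $b$ in $V^A$. Its members are forced to be total relations, as this is a bounded statement. Let $f\colon A\to B$ be a map of stages, where the top of $B$ is prime, and suppose $B$ forces that $R$ is a total relation from $fa$ to $fb$. By \eqref{eq:prime}, $f(v)$ is prime for each prime $v\le e$.

Write $\langle x,y\rangle$ for the standard name of an ordered pair. Let $R'$ consist of the pairs $(\langle x,y\rangle,v)$ with $x\in\dom a$, $y\in\dom b$ and $v$ prime, such that
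\[
v\le e\wedge\sem{x\in a}_A\wedge\sem{y\in b}_A\qquad\text{and}\qquad f(v)\le\sem{\langle fx,fy\rangle\in R}_B .
\]
Then $B\Vdash fR'\subseteq R$. If $v\le e\wedge\sem{x\in a}_A$ is prime, totality of $R$ gives
\[
f(v)\le\bigvee_{y\in\dom b}f\sem{y\in b}_A\wedge\sem{\langle fx,fy\rangle\in R}_B .
\]
So $f(v)$ is below one of the terms. For that $y$ we have $v=rf(v)\le\sem{y\in b}_A$, and hence $(\langle x,y\rangle,v)\in R'$. It follows that $e\le\sem{R'\in c}_A$, so $B\Vdash fR'\in fc$.

\emph{Dependent choice.} Suppose that the top of $A$ is prime and that $A$ forces $\Phi(x_0)$ and $\forall x\,(\Phi(x)\to\exists y\,(\Phi(y)\wedge\Psi(x,y)))$. By Lemma~\ref{lem:values}(2), every existential statement forced by $A$ has a witness in $V^A$. Relativized dependent choice, which holds in $\ZFC$, gives a sequence of names $x_n$ with $A\Vdash\Phi(x_n)\wedge\Psi(x_n,x_{n+1})$. The name $\{(\langle\check n,x_n\rangle,1)\mid n\in\N\}$ is as required.
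\end{proof}

\subsection{Power sets}

To keep Power Set we use a small category of stages and take all sheaves on it. We rely on the following result. For each small site definable in $\IZF$ there is a sheaf interpretation of $\IZF$ in $\IZF$, under which a sentence of higher-order arithmetic holds iff it holds in the internal logic of the topos of sheaves. See \cite{Fo} for the construction, and \cite{Sc,BM} for constructive metatheories.

\begin{theorem}\label{thm:izf}
Let $K$ be a finite type. The statement that $\TC^\omega(\Sigma)$ holds for every signature $\Sigma$ that is a subquotient of $\Pow(K)$ is conservative over $\IZF$ for finite-type sentences.
\end{theorem}

\begin{proof}
For a frame $A$, let $\Sigma_A$ be the signature $A^K\times\N$, with the second component as arity. Put $\St_0=\{\Omega\}$. Form $\St_{n+1}$ by adding to $\St_n$ all frames $\dn p$ and $C(k_t)$, where $A,A'\in\St_n$, $p\in A$, and $t$ is an $A$-valued theory over $\Sigma_{A'}$. The union of the $\St_n$ is a set. With all split maps between its members, it is a category of stages $\St$.

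The families $\{\rho_p\mid p\in I\}$ with $\bigvee I=1$ form a coverage on $\St^{\mathrm{op}}$. Let $\E$ be the topos of sheaves, and write $\Delta X$ for the constant sheaf on a set $X$. We show that a finite-type sentence holds in $\E$ iff it is true, and that $\E$ satisfies the higher-order sentence $\TC^\omega(\Pow(K)\times\N)$. By the quoted result and Lemma~\ref{lem:sig}, this proves the theorem.

\emph{Truth values.} Let $S$ be a closed cosieve on $A$, and put $p=\bigvee\{q\mid\rho_q\in S\}$. Then $\rho_p\in S$, so $f(p)=1$ implies $f\in S$. Conversely, $f\in S$ implies $\rho_e=rf\in S$, so $f(p)=1$. Thus the subobject classifier of $\E$ is the functor $A\mapsto A$, and a subset of $\Delta X$ at stage $A$ is a function $X\to A$. The maps of $\St$ preserve meets, joins and implication. Hence connectives, and quantifiers over constant sheaves, are computed at stage $A$ by the operations of $A$.

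\emph{Finite types.} A function $\Delta X\to\Delta Y$ at stage $A$ is a total and single-valued map $g\colon X\times Y\to A$. Let $f\colon\Omega\to A$ be split by $e$ and $r$. Since $1=f(e)=\bigvee\{1\mid e\text{ holds}\}$, we may assume by locality that $e$ holds. Then $r\circ g$ is the graph of a function $g_0\colon X\to Y$. The inequality $g\le f\circ r\circ g$ says that $g\subseteq\Delta g_0$, so $g=\Delta g_0$. Thus the canonical map $\Delta(Y^X)\to(\Delta Y)^{\Delta X}$ is epic. It is monic because $f$ preserves meets. So the finite types of $\E$ are the constant sheaves on the ground finite types. By the previous step, the value of a finite-type sentence at the terminal object $\Omega$ of the site is its actual truth value.

\emph{Constant signatures.} The functor $\Delta$ preserves sets of formulas and of derivations. Apart from this, the proof of Lemma~\ref{lem:core} used only the properties of truth values established above, so that lemma holds in $\E$. By the choice of $\St$, the first paragraph of the proof of Theorem~\ref{thm:all} then shows that $\E$ satisfies $\TC^\omega(\Delta\Sigma_{A'})$ for every stage $A'$.

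\emph{The signature $G=\Pow(\Delta K)\times\Delta\N$.} Let $\T$ and $\phi$ be a theory and a sentence over $G$, given at a stage $A$. We work in the corresponding slice of $\E$, whose site has the maps $f\colon A\to B$ of $\St$ as objects. There $\T$ is a subsheaf of the sheaf of sentences, and $\phi$ is a global element of that sheaf.

For $f\colon A\to B$, let $\varepsilon_f\colon B\to B$ be the map $b\mapsto f(r_f(b))$. It belongs to $\St$, and $\varepsilon_ff=f$. For $g\colon B\to C$ in $\St$ we have
\[
\varepsilon_{gf}(g(b))=gfr_fr_gg(b)=gfr_f(b)\wedge gfr_f(e_g)=g(\varepsilon_f(b)),
\]
since $gfr_f(e_g)\ge g(e_g)=1$. So the maps $\varepsilon_f$ induce an endomorphism $\varepsilon$ of every sheaf in the slice, and these endomorphisms commute with all morphisms of sheaves. (Compare the quintessential localizations of \cite{Jo}.) It follows that $\varepsilon$ maps each subsheaf into itself, fixes global elements, and acts on formulas symbol by symbol. In particular,
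\[
\varepsilon\T\subseteq\T\qquad\text{and}\qquad\varepsilon\phi=\phi .
\]
Each element of $\Sigma_A$ is a global element of $G$ in the slice. Let $G_0\subseteq G$ be the image of the resulting map $\Delta\Sigma_A\to G$. At the object $f\colon A\to B$, the map $\varepsilon$ sends $R\in B^K$ to $f\circ r_f\circ R$, where $r_f\circ R\in A^K$. Hence $\varepsilon$ maps $G$ into $G_0$.

Now reason internally, with all models taken on quotients of $\N$, and suppose $\T\vDash\phi$. Let $\T'$ be the set of members of $\T$ that are sentences over $G_0$. Note that $\phi=\varepsilon\phi$ is a sentence over $G_0$. Given a $G_0$-structure $M$ that is a model of $\T'$, interpret each $R\in G$ as $M$ interprets $\varepsilon R$. The resulting structure satisfies $\theta$ iff $M\vDash\varepsilon\theta$. It is therefore a model of $\T$, so it satisfies $\phi$, and so $M\vDash\phi$. Thus $\T'\vDash\phi$. By the previous step and Lemma~\ref{lem:sig} we have $\TC^\omega(G_0)$. Hence $\T'\vdash\phi$, and $\T\vdash\phi$.
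\end{proof}

\begin{corollary}\label{cor:ind}
Assume $\IZF$ is consistent. Consider either $\IZFe+\TC$, or $\IZF$ with $\TC(\Sigma)$ for all subquotients $\Sigma$ of $\Pow(\N)$. Each of these theories is consistent with every set of finite-type sentences that is consistent with $\IZF$. In particular, each is consistent with Church's thesis, and neither proves the Fan theorem or Markov's principle.
\end{corollary}

\begin{proof}
Finite-type sentences are closed under conjunction and negation, so the first claim follows from Theorems~\ref{thm:all} and~\ref{thm:izf}. The theory $\IZF$ does not prove Markov's principle, and it is consistent with Church's thesis, which refutes the Fan theorem (see \cite{Be,TvD}).
\end{proof}

\begin{remark}
The derivation of the Fan theorem from completeness in \cite[\S2.2.2]{FE} uses the enumerability of a model to select a branch of the fan. Dependent choice would serve the same purpose. Corollary~\ref{cor:ind} shows that the enumerability of the models cannot simply be dropped. There is no conflict with Kreisel's incompleteness theorem either, which concerns the standard reading of $\bot$. A fallible model of $\forall x\,(Px\vee\neg Px)$ determines only a total relation into $\{0,1\}$, and Church's thesis for functions does not constrain such relations.
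\end{remark}

Finally, some bound on the signature is unavoidable in any proof of Theorem~\ref{thm:izf} by sheaves on a small site.

\begin{proposition}[$\ZFC$]
No non-degenerate Grothendieck topos satisfies $\TC(\Sigma)$ for the signature $\Sigma$ with one propositional letter for each element of $\Pow\Pow\Pow(\N)$.
\end{proposition}

\begin{proof}
In this proof $\Omega$ denotes the subobject classifier of the topos. For an ordinal $\lambda$, let $\T_\lambda$ be the constant theory
\[
\{(P_i\leftrightarrow P_j)\to Q\mid i<j<\lambda\}.
\]
It does not prove $Q$. Indeed, a finite part of it holds in a Kripke model whose root forces no letter and has, for each relevant $i$, a successor forcing just $P_i$ and $Q$. A model of $\T_\lambda$ gives, and is given by, truth values $h_i$ $(i<\lambda)$ and $q$ such that $h_i=h_j$ implies $q$ whenever $i<j$. Choose a site for the topos. If $\lambda$ is a cardinal larger than every set of sections of $\Omega$ over an object of the site, then two of the $h_i$ coincide at every stage. So $\T_\lambda\vDash Q$ holds for large $\lambda$.

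Assume $\TC(\Sigma)$. We reach a contradiction by proving, by induction on $\lambda$, that $\neg(\T_\lambda\vDash Q)$ holds for all $\lambda$. Let $X=\Pow(\Omega\times\Pow(\Omega\times\Omega))$. The object $X+1$ embeds in $\Pow\Pow\Pow(\N)$, so by Lemma~\ref{lem:sig} it is enough to embed $\Delta\lambda$ in $X$. For $\xi<\lambda$, let $S_\xi\in X$ consist of the pairs
\[
\bigl(q,\ \{(h_i,h_j)\mid i\le j<\xi\}\bigr)\qquad\text{for the models $(h,q)$ of $\T_\xi$.}
\]
Let $\xi<\eta<\lambda$, and suppose internally that $S_\xi=S_\eta$. For any model $(h,q)$ of $\T_\eta$ there is then a model $(h',q)$ of $\T_\xi$ that yields the same relation $W\subseteq\Omega\times\Omega$. We claim, by induction on $i\le\xi$, that either $q$ holds, or $i<\xi$ and $h_i=h'_i$.

Since $(h_i,h_i)\in W$, we have $h_i=h'_l$ for some $l<\xi$. If $l=i$, we are done. If $l<i$, the inductive hypothesis gives $q$ or $h_l=h'_l=h_i$, and hence $q$. If $l>i$, then $(h'_i,h'_l)=(h_m,h_n)$ for some $m\le n<\eta$. From $h_n=h_i$ we get $q$ or $n=i$. In the latter case, either $m=i$, and then $h'_i=h_i$, or $m<i$, and then the inductive hypothesis gives $q$ or $h'_m=h_m=h'_i$, and hence $q$. This proves the claim.

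The case $i=\xi$ gives $q$. Thus $\T_\eta\vDash Q$, contrary to the hypothesis of the induction on $\lambda$. So $\neg(S_\xi=S_\eta)$ holds, and $\xi\mapsto S_\xi$ is the required embedding.
\end{proof}

Whether $\IZF+\TC$ is consistent remains open.

\end{document}
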